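\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\let\leq\leqslant
\let\geq\geqslant

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pnt}{pnt}

\begin{document}

\title{Chip counting and paintability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duraj, Gutowski and Kozik that the paint number of $K_{N,N}$ is $\log N+O(1)$.
Like the original proof, it uses doubling in a chip game.
Our strategy follows a single rule, and a comparison of the numbers of chips on the two sides of the board replaces the original case analysis.
The bound also improves slightly: $K_{N,N}$ is not $k$-paintable for $N=7\cdot 2^k$, where $8\cdot 2^k$ was known before.
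\end{abstract}

\maketitle

\section{Introduction}

This section states the theorem and its two consequences, and explains how our proof differs from the known one.
Section~\ref{sec:chips} recalls the translation into a chip game, and Section~\ref{sec:main} gives a strategy for each player of that game.
All logarithms are binary, and $k$ and $N$ are positive integers.

\subsection{Paintability}

Schauz~\cite{Schauz09} and Zhu~\cite{Zhu09} defined an on-line counterpart of list coloring as a game on a graph $G$ with a parameter $k$.
In every round Lister presents a nonempty set of uncolored vertices, and Painter colors an independent subset of it.
Painter loses if some vertex is still uncolored at the end of the round in which it is presented for the $k$-th time, and wins if he colors the whole graph without this happening.
The graph is \emph{$k$-paintable} if Painter can force a win, and the \emph{paint number} $\pnt(G)$ is the least $k$ with this property.
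It is never smaller than the choice number $\ch(G)$, and Zhu asked whether the difference is bounded.

Duraj, Gutowski and Kozik~\cite{DGK16} settled this question by showing that $\pnt(K_{N,N})=\log N+O(1)$.
We reprove their theorem in the following form; their argument gives it with $8$ in place of $7$.

\begin{theorem}\label{thm:main}
For every $N$,
\[
  \log N-\log 7<\pnt(K_{N,N})\leq\log N+2.
\]
\end{theorem}

The difficulty lies in the lower bound, which calls for a strategy in a game with weighted chips on two paths.
We owe the outline of our strategy to~\cite{DGK16}.
The play is divided into phases, doubling restores the weight of both paths in each phase, and a running chip forces the phase to end.
Light chips are moved first, and more weight is moved on the path that is behind.

Most of the work in~\cite{DGK16} goes into keeping either path from getting too far ahead of the other.
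The strategy there branches on the opponent's first answer.
Progress is measured by a distance function, built from the highest occupied vertex and the weight lying on it, and in each branch the change of this function is computed in three further cases.

Two changes make this analysis unnecessary.
First, we put a running chip on \emph{each} path and write both off before the phase begins.
One rule then covers all the opponent's answers.
Second, we measure progress by the \emph{number} of chips.
This number depends only on which chips are removed, and not on where the others land, so there is no need to track when a vertex becomes empty.
Two one-line inequalities, \eqref{eq:first} and~\eqref{eq:second} below, keep the paths together.

To recall the answer to Zhu's question, let $m(k)$ denote the least number of edges of a $k$-uniform hypergraph with no proper $2$-coloring.
Erd\H{o}s, Rubin and Taylor~\cite{ERT80} showed that $\ch(K_{N,N})\leq k$ whenever $2N<m(k)$, and Radhakrishnan and Srinivasan~\cite{RS00} proved that $m(k)=\Omega(2^k\sqrt{k/\log k})$.
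Together with Theorem~\ref{thm:main}, these results give the following.

\begin{corollary}[\cite{DGK16}]
\[
  \pnt(K_{N,N})-\ch(K_{N,N})\geq\left(\tfrac12-o(1)\right)\log\log N.
\]
\end{corollary}

\subsection{On-line coloring of uniform hypergraphs}

The parameter $m(k)$ has an on-line version too.
Presenter starts with $N$ empty edges and creates vertices one at a time, placing each in some of the edges that have fewer than $k$ vertices.
Colorer gives each new vertex color $0$ or $1$ before the next one appears.
Let $m^{OL}(k)$ be the least $N$ for which Presenter can force a monochromatic edge of size $k$.
Aslam and Dhagat~\cite{AsDha93} proved that $m^{OL}(k)\geq 2^{k-1}$, and the strategy of~\cite{DGK16} gives $m^{OL}(k)\leq 16\cdot 2^k$.
The strategies behind Theorem~\ref{thm:main} yield the following bounds.

\begin{corollary}\label{cor:hyper}
\[
  2^{k-1}\leq m^{OL}(k)\leq 14\cdot 2^k.
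\]
\end{corollary}

Later work has extended the problem to more colors and to complete multipartite graphs~\cite{KSS17,BCC24}.
Akhmejanova, Bogdanov and Chelnokov~\cite{ABC22} solved a continuous version of the chip game, in which chips are arbitrarily divisible.
We know of no earlier proof of the estimate $\pnt(K_{N,N})=\log N+O(1)$ other than the one in~\cite{DGK16}.

\section{Chip games}\label{sec:chips}

The game and the reductions in this section come from~\cite{DGK16}, where they are adapted from~\cite{AsDha93}.
We include them to keep the paper self-contained.

\subsection{General chip game}

The board of the \emph{$(k,N)$ chip game} has two paths, each with vertices $k,k-1,\ldots,0$.
Each path starts with $N$ chips on vertex $k$.
A round has two steps.
Pusher moves a nonempty set of chips, each from its vertex $i$ to vertex $i-1$.
Remover then chooses a path and removes the chips that have just been moved on it.
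Pusher wins if a round ends with a chip on vertex $0$, and Remover wins if the board becomes empty.

The game is finite, since every round lowers the sum of the positions of the chips.
If Pusher can win for some $N$, then he can win for every larger $N$ by ignoring the extra chips.

\subsection{Chip game -- paintability}\label{sec:paint}

Identify the two parts of $K_{N,N}$ with the chips on the two paths, and presenting a vertex with moving its chip.
If Remover has a winning strategy, then Painter wins by always coloring the vertices whose chips are removed.
If Pusher has a winning strategy, then Lister follows it.
Each answer of Painter lies within one part, and Lister treats it as Remover's choice of the corresponding path.
Every chip on the board then represents an uncolored vertex, and a chip on vertex $0$ represents one that has been presented $k$ times.
So $K_{N,N}$ is $k$-paintable exactly when Remover can win the $(k,N)$ chip game.

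\subsection{Chip game -- on-line coloring of uniform hypergraphs}\label{sec:hyper}

Here chips are assigned to edges.
Creating a vertex corresponds to moving the remaining chips of the edges that contain it, and colors $0$ and $1$ correspond to choosing the first and the second path.
(A vertex that moves no chip is colored arbitrarily.)
A chip on the first path survives as long as its edge sees only color $1$, and a chip on the second path as long as its edge sees only color $0$.
If Pusher can win the $(k,N)$ chip game, then Presenter wins with $2N$ edges, one for each chip.
If Remover can win it, then Colorer wins against $N$ edges by giving each edge one chip on each path.

\section{Main results}\label{sec:main}

The \emph{weight} of a chip on vertex $i$ is $2^{-i}$.
Thus a chip that is moved either disappears or doubles its weight.

\subsection{Strategy for Remover}

The first proposition is the standard potential argument of Erd\H{o}s and Selfridge~\cite{ES73}, applied to on-line coloring in~\cite{AsDha93}.

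\begin{proposition}\label{prop:remover}
If $N<2^{k-1}$, then Remover can win the $(k,N)$ chip game.
\end{proposition}

\begin{proof}
Remover always chooses a path on which at least half of the moved weight lies.
Then the total weight on the board never grows.
It starts at $2N\cdot2^{-k}<1$, whereas a chip on vertex $0$ would weigh $1$.
\end{proof}

\subsection{Strategy for Pusher}

\begin{proposition}\label{prop:pusher}
Pusher can win the $(k,7\cdot 2^k)$ chip game.
\end{proposition}

\begin{proof}
Call a configuration \emph{good} if
\begin{itemize}
\item[(a)] on each path the total weight is $7$, and no chip is more than twice as heavy as another;
\item[(b)] neither path has more than three times as many chips as the other.
\end{itemize}
The starting configuration is good.
We describe a \emph{phase} that leads from any good configuration to another one, unless Pusher wins on the way.
This suffices, because the game is finite.

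At the start of the phase let path $P$ have $n$ chips and path $Q$ have $m$ chips, where $m\leq n\leq 3m$.
Let $u_P$ and $u_Q$ be the weights of their lightest chips.
For the whole phase these serve as the \emph{units} of weight on $P$ and on $Q$, respectively.
Line up the chips of each path from the lightest to the heaviest.
Each chip weighs $1$ or $2$ units.
The path weighs $7\cdot 2^i$ units for some $i\geq1$, so its number of one-unit chips is even.
Hence every even number of units, up to the total, is the weight of an initial segment of the line.
\smallskip

\noindent\textbf{The rule.}
The first chip in each line is a \emph{runner}.
The \emph{balance} of a path is the current weight of its chips other than the runner, minus the weight of the whole path at the start of the phase.
Both balances start at $-1$ unit.
In every round Pusher moves the surviving runners and, on each path, a \emph{stake} made of the next unused chips in the line.
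\begin{quote}
\emph{The first stakes weigh $13$ units on $P$ and $1$ unit on $Q$.
Every later stake weighs the absolute value of the balance of its path.}
\end{quote}
The phase ends as soon as Remover has chosen each path at least once, that is, when both runners are gone.

The weight of a stake is subtracted from the balance on the chosen path and added to it on the other path.
So the first round leaves the balances of $(P,Q)$ at $(-14,0)$ if Remover chooses $P$, and at $(12,-2)$ if he chooses $Q$.
From then on, repeating the choice doubles both balances, and changing it brings both to zero.
After $t\geq1$ equal choices the balances are
\begin{equation}\label{eq:balance}
  (-7\cdot 2^t,\ 0)\qquad\text{or}\qquad(6\cdot 2^t,\ -2^t).
\end{equation}

\noindent\textbf{The stakes are available.}
Suppose that the phase has not ended after $t\geq0$ rounds.
The runners and the stakes of rounds $1,\ldots,t+1$ require initial segments of $(14\cdot2^t,\ 2)$ or $(12\cdot 2^t+2,\ 2\cdot 2^t)$ units.
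These numbers are even, so we only need the lines to be long enough.
Average weights give $u_P\leq 7/n\leq 7/m<2u_Q$, and so $u_P\leq u_Q$, as both are powers of $2$.
One of the runners has made $t$ steps without reaching vertex $0$, whence $u_P\leq 2^{-t-1}$.
Thus the line of $P$ has at least $14\cdot2^t$ units.
It follows that $n\geq 7\cdot 2^t$, and the line of $Q$ has at least $m\geq n/3>2\cdot 2^t$ units.
\smallskip

\noindent\textbf{The new configuration is good.}
Let the phase end in round $t+1$, leaving $n'$ chips on $P$ and $m'$ chips on $Q$.
The runners are gone and the balances are zero, so each path weighs $7$ again.
Every surviving chip was moved at most once, and lighter chips were moved first.
Hence the chips of a path now all weigh $2$ or $4$ units if a two-unit chip was staked there, and $1$ or $2$ units otherwise.
This proves~(a).

By~\eqref{eq:balance}, the chips removed from $(P,Q)$ originally weighed $(7\cdot2^t,\ 1)$ or $(6\cdot 2^t+1,\ 2^t)$ units.
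So $P$ lost at least $3\cdot 2^t$ chips and $Q$ lost at most $2^t$, which gives
\begin{equation}\label{eq:first}
  n'\leq n-3\cdot 2^t\leq 3(m-2^t)\leq 3m'.
\end{equation}
Finally, the weight of $P$ is unchanged, while each removed chip cost at least one unit and each surviving chip gained at most two.
Therefore $n-n'\leq 2n'$, and
\begin{equation}\label{eq:second}
  m'\leq m\leq n\leq 3n'.
\end{equation}
This proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:hyper}]
By Section~\ref{sec:paint} and Proposition~\ref{prop:remover}, the graph $K_{N,N}$ is $k$-paintable for $k=\lfloor\log N\rfloor+2$.
Conversely, if it is $k$-paintable, then $N<7\cdot 2^k$ by Proposition~\ref{prop:pusher}, that is, $k>\log N-\log 7$.
The corollary follows from the same two propositions by Section~\ref{sec:hyper}.
\end{proof}

\end{document}
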